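\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sn}{\mathbb{S}^n}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Stable anisotropic capillary hypersurfaces: a short proof]{A short proof of the rigidity of stable anisotropic capillary hypersurfaces in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Guo and Xia that truncated Wulff shapes are exactly the weakly stable compact immersed anisotropic capillary hypersurfaces of constant anisotropic mean curvature in a half-space. We move the hypersurface along straight lines by a vector field whose differential is the trace-free anisotropic Weingarten map. Rigidity then follows from Stokes' theorem and the expansion of one determinant. Neither the first nor the second variational formula of the energy is used.
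\end{abstract}

\maketitle

\section{Introduction}

A drop or a small crystal resting on a flat substrate is in equilibrium when its surface energy plus its wetting energy is critical at fixed volume; see \cite{Finn, DPM}. It is a basic problem to decide which of these equilibria are stable.

For the area functional, Barbosa-do Carmo \cite{BdC} showed that round spheres are the only stable closed hypersurfaces of constant mean curvature. Wente \cite{We} reproved this by dilating parallel hypersurfaces. In the half-space $\rr^{n+1}_+$, stable capillary hypersurfaces were shown to be spherical caps by Ainouz-Souam \cite{AS} and Choe-Koiso \cite{CK} under conditions on the boundary and the contact angle, and by Souam \cite{So} in general.

In the anisotropic model the surface tension is a smooth positive function $F$ of the unit normal $\nu$, with $D^2F+F\,\Id>0$ on $\sn$. The energy of a hypersurface $\Sigma$ is
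\[
\mathcal{E}_F=\int_\Sigma F(\nu)\,dA+\omega_0\mathcal{A}_W,
\]
where $\omega_0\in\rr$ and $\mathcal{A}_W$ is the wetting area. The equilibria are the anisotropic capillary hypersurfaces of constant anisotropic mean curvature (CAMC), and the Wulff shape takes the place of the sphere. Palmer \cite{Pa} extended Wente's method to closed CAMC hypersurfaces. Koiso \cite{Ko} applied it in wedges and half-spaces, assuming that $\p\Sigma$ is embedded if $n=2$ and convex if $n\ge3$. Guo-Xia removed these assumptions in the half-space, and the purpose of this paper is to reprove their main result \cite[Theorem 1.1]{GX}.

\begin{theorem}[{\bf Theorem \ref{thm-rigidity}}]\label{thm-main}
Among compact immersed anisotropic capillary CAMC hypersurfaces in $\rr^{n+1}_+$, the weakly stable ones are exactly the truncated Wulff shapes.
\end{theorem}

The proof in \cite{GX} starts from a general second variational formula, whose boundary term takes a long computation. It then uses the Minkowski-type formula of Jia-Wang-Xia-Zhang \cite{JWXZ}, three identities for the Jacobi operator and two boundary identities. Later, Rosales \cite{Ro} treated the case $\omega_0=0$ in convex cones by Wente's method, computing the second variation in the direction of the anisotropic normal. A second proof of Theorem \ref{thm-main} results from combining his theorem with an observation of De Philippis-Maggi \cite{DPM} (see also Ma-Ma-Yang \cite{MMY}): the wetting energy is absorbed when $F$ is replaced by $F-\ip{a}{\cdot}$ for a suitable constant vector $a$.

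Our proof is based on this observation and on the linear variation
\begin{equation}\label{intro-Y}
x_t=x+tY,\qquad Y=\nu_F-a-\frac{H_F}{n}\,x,
\end{equation}
where $\nu_F$ is the anisotropic normal and $H_F$ the anisotropic mean curvature of the immersion $x$. The differential $dY$ is a trace-free endomorphism of $T\Sigma$. Hence the normal does not move, and the area element is multiplied by
\[
\det(\Id+t\,dY)=1-\frac{t^2}{2}\operatorname{tr}\big((dY)^2\big)+O(t^3).
\]
From this we read off that the volume changes only by $O(t^3)$, whereas the energy decreases at order $t^2$ unless $Y$ is constant. The equation $Y=\text{const}$ describes a Wulff shape.

The hypersurfaces \eqref{intro-Y} are dilations of translated anisotropic parallel hypersurfaces, so they belong to the family used in \cite{We, Pa, CK, Ko}. Moreover, for a particular choice of $a$, the function $n\ip{Y}{\nu}$ is the test function of \cite{GX}. The simplification comes from following a straight line with trace-free differential inside this family. In Wente's method one expands energy and volume, solves for the dilation factor to second order, and recombines the terms with the help of the first variational formula or the Minkowski formula. Along \eqref{intro-Y} the dilation factor is $1+O(t^3)$ and contributes nothing, the sign of the change in energy is visible pointwise, and the Minkowski formula comes out as a by-product.

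That truncated Wulff shapes are stable is obtained in \cite{GX} by quoting Winterbottom's theorem \cite{Wint}. For completeness we deduce it from the classical Wulff inequality. This route is known; see for example \cite{KS}.

The paper is organized in the following way. Section \ref{sec2} fixes the notation. In Section \ref{sec3} we recall the definition of stability and write the energy and the volume as integrals over the hypersurface. In Section \ref{sec4} we study the variation \eqref{intro-Y} and prove Theorem \ref{thm-main}.

\section{Notation and preliminaries}\label{sec2}

Let $F:\sn\to(0,\infty)$ be smooth with $A_F:=D^2F+F\,\Id>0$. Then $F$ is the support function of a smooth strictly convex body $K\subset\rr^{n+1}$, and $\mathcal{W}_F=\p K$ is the Wulff shape. The point of $\mathcal{W}_F$ with outward normal $z$ is $\Phi(z)=DF(z)+F(z)z$, and $d\Phi=A_F$; see \cite[Section 2.5]{Sch}.

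We write $\rr^{n+1}_+=\{x_{n+1}\ge0\}$, $P=\p\rr^{n+1}_+$ and $\bar N=-E_{n+1}$. Throughout, $\Sigma$ is a compact connected orientable $n$-manifold with nonempty boundary (see Remark \ref{rem-conn} for disconnected $\Sigma$), and $x:\Sigma\to\rr^{n+1}_+$ is a smooth immersion, transversal to $P$, with $x^{-1}(P)=\p\Sigma$. We fix a unit normal $\nu$ and identify $T\Sigma$ with its image under $dx$. Along $\p\Sigma$, let $\bar\nu$ be the orthogonal projection of $\nu$ to $P$, normalized to unit length.

The anisotropic normal $\nu_F=\Phi(\nu)$ satisfies $\ip{\nu_F}{\nu}=F(\nu)$. Its differential
\[
d\nu_F=A_F(\nu)\circ d\nu:T\Sigma\to T\Sigma
\]
is self-adjoint for the inner product $\ip{A_F^{-1}\,\cdot}{\cdot}$. It is therefore diagonalizable, with real eigenvalues $\kappa_1^F,\dots,\kappa_n^F$. We set $H_F=\sum_i\kappa_i^F$.

\begin{definition}
The immersion $x$ is \emph{anisotropic capillary CAMC} if $H_F$ is constant and
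\begin{equation}\label{angle}
\ip{\nu_F}{\bar N}=\omega_0\quad\text{along }\p\Sigma.
\end{equation}
It is a \emph{truncated Wulff shape} if $x=p+r\nu_F$ for some $p\in\rr^{n+1}$ and $r\ne0$, and $x$ is a diffeomorphism onto $(p+r\mathcal{W}_F)\cap\rr^{n+1}_+$.
\end{definition}

Translations and homotheties are thus included in the definition. The sign of $r$ records whether $\nu$ is the outward or the inward normal.

The following classical inequality (see \cite{FM} or \cite[Chapter 20]{Mag}) is used only to show that truncated Wulff shapes are stable.

\begin{prop}[Wulff inequality]\label{prop-wulff}
Let $L\subset\rr^{n+1}$ be a convex body with support function $h_L(z)=\max_{y\in L}\ip{y}{z}$, and let $\Omega$ be a bounded Lipschitz domain with outward unit normal $\nu_\Omega$. Then
\[
\int_{\p\Omega}h_L(\nu_\Omega)\,dA\ge(n+1)\,|L|^{\frac1{n+1}}\,|\Omega|^{\frac n{n+1}}.
\]
\end{prop}

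It is often stated with $0\in\operatorname{int}L$. This makes no difference, since $\int_{\p\Omega}\nu_\Omega\,dA=0$ and so neither side changes when $L$ is translated.

\section{The energy and volume formulas}\label{sec3}

An \emph{admissible variation} of $x$ is a smooth family of immersions $x_t=X(t,\cdot):\Sigma\to\rr^{n+1}_+$, defined for small $|t|$, with $x_0=x$ and $x_t^{-1}(P)=\p\Sigma$. A subscript $t$ marks the quantities belonging to $x_t$. The volume and the wetting area are the signed measures swept out by $\Sigma$ and by $\p\Sigma$:
\begin{align}
\mathcal{V}(t)&=\int_{[0,t]\times\Sigma}X^*dV=\int_0^t\!\int_\Sigma\ip{\p_\tau x_\tau}{\nu_\tau}\,dA_\tau\,d\tau,\label{def-V}\\
\mathcal{A}_W(t)&=\int_{[0,t]\times\p\Sigma}X^*dA_P=\int_0^t\!\int_{\p\Sigma}\ip{\p_\tau x_\tau}{\bar\nu_\tau}\,ds_\tau\,d\tau.\label{def-W}
\end{align}
Here $dV$ is the Euclidean volume form, $dA=\iota_\nu dV$ and $dA_P=\iota_{\bar N}dV$. The cylinder $[0,t]\times\Sigma$ is oriented by $d\tau\wedge dA$, and $[0,t]\times\p\Sigma$ is oriented as part of its boundary. The energy is
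\[
\mathcal{E}_F(t)=\int_\Sigma F(\nu_t)\,dA_t+\omega_0\mathcal{A}_W(t).
\]
We use the same notion of stability as \cite{GX}.

\begin{definition}
An admissible variation is \emph{volume-preserving} if $\mathcal{V}\equiv0$. An anisotropic capillary CAMC immersion is \emph{weakly stable} if every such variation has $\mathcal{E}_F''(0)\ge0$.
\end{definition}

The next two propositions carry out the change of integrand of \cite{DPM} for immersions.

\begin{prop}\label{prop-a}
If $x$ satisfies \eqref{angle}, then there is a point $a\in\operatorname{int}K$ with $\ip{a}{\bar N}=\omega_0$. In particular,
\[
G(z):=F(z)-\ip{a}{z}>0\quad\text{for all }z\in\sn.
\]
\end{prop}

\begin{proof}
Take $q\in\p\Sigma$. The hyperplane $\{\ip{\cdot}{\bar N}=\omega_0\}$ passes through $\nu_F(q)\in\p K$. It is not tangent to $\p K$ there, because $\nu(q)\ne\pm\bar N$ by transversality. So it contains an interior point $a$ of $K$. The function $G$ is the support function of $K-a$, which has the origin in its interior.
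\end{proof}

We fix such a point $a$ and define
\[
\mathcal{A}_G(x)=\int_\Sigma G(\nu)\,dA>0,\qquad V(x)=\frac1{n+1}\int_\Sigma\ip{x}{\nu}\,dA.
\]
Under a dilation $x\mapsto\rho x$ with $\rho>0$, they are multiplied by $\rho^n$ and $\rho^{n+1}$ respectively.

\begin{prop}\label{prop-stokes}
Along every admissible variation,
\begin{equation}\label{stokes}
\mathcal{E}_F(t)=\mathcal{A}_G(x_t)+\mathrm{const},\qquad \mathcal{V}(t)=V(x_t)-V(x).
\end{equation}
\end{prop}

\begin{proof}
Let $Z$ be a vector field on $\rr^{n+1}$ such that $\operatorname{div}Z$ is a constant $\alpha$ and $\ip{Z}{\bar N}$ is a constant $\beta$ on $P$. Then $d(\iota_ZdV)=\alpha\,dV$, and $\iota_ZdV$ restricts to $\beta\,dA_P$ on $P$. Stokes' theorem for $X^*(\iota_ZdV)$ on $[0,t]\times\Sigma$ gives
\[
\alpha\,\mathcal{V}(t)=\int_\Sigma\ip{Z(x_t)}{\nu_t}\,dA_t-\int_\Sigma\ip{Z(x)}{\nu}\,dA+\beta\,\mathcal{A}_W(t).
\]
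The constant field $Z=a$ has $(\alpha,\beta)=(0,\omega_0)$ and yields the first identity. The position field has $(\alpha,\beta)=(n+1,0)$ and yields the second.
\end{proof}

\section{Rigidity of stable anisotropic capillary hypersurfaces}\label{sec4}

In this section $x$ is an anisotropic capillary CAMC immersion. We put
\[
\lambda=\frac{H_F}{n},\qquad Y=\nu_F-a-\lambda x,\qquad Q=\sum_{i=1}^n(\kappa_i^F-\lambda)^2.
\]
The differential $dY=d\nu_F-\lambda\,\Id$ is a diagonalizable endomorphism of $T\Sigma$, and its eigenvalues $\kappa_i^F-\lambda$ add up to zero.

\begin{prop}\label{prop-key}
The family $x_t=x+tY$ is an admissible variation, and
\begin{align}
\mathcal{A}_G(x_t)&=\mathcal{A}_G(x)-\frac{t^2}2\int_\Sigma G(\nu)\,Q\,dA+O(t^3),\label{exp-A}\\
V(x_t)&=V(x)+O(t^3).\label{exp-V}
\end{align}
Moreover, $\lambda\ne0$ and $V(x)\ne0$.
\end{prop}

\begin{proof}
By \eqref{angle} and the choice of $a$, the component $Y_{n+1}$ vanishes on $\p\Sigma$. The height $x_{n+1}$ is positive in the interior and, by transversality, vanishes exactly to first order on $\p\Sigma$. Hence $|Y_{n+1}|\le Cx_{n+1}$ on $\Sigma$ for some constant $C$, and $x_t$ is admissible for small $|t|$.

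Since $dx_t=\Id+t\,dY$ maps each tangent space to itself, we have $\nu_t=\nu$ and $dA_t=J_t\,dA$, where
\begin{equation}\label{jac}
J_t=\prod_{i=1}^n\big(1+t(\kappa_i^F-\lambda)\big)=1-\frac{t^2}2\,Q+O(t^3).
\end{equation}
This gives \eqref{exp-A}.

Let $m=\int_\Sigma\ip{Y}{\nu}\,dA$. We compute $V(x_t)$ twice, first from its definition and then from \eqref{stokes} and \eqref{def-V}. As $J_t=1+O(t^2)$, we find
\begin{align*}
V(x_t)&=\frac1{n+1}\int_\Sigma\ip{x+tY}{\nu}\,J_t\,dA=V(x)+\frac{m}{n+1}\,t+O(t^2),\\
V(x_t)&=V(x)+\int_0^t\!\int_\Sigma\ip{Y}{\nu}\,J_\tau\,dA\,d\tau=V(x)+m\,t+O(t^3).
\end{align*}
The linear terms must agree, so $m=0$, and the second line is \eqref{exp-V}. Finally, $m=0$ says that $(n+1)\lambda V(x)=\mathcal{A}_G(x)>0$.
\end{proof}

The identity $m=0$ obtained on the way is the CAMC case of the Minkowski-type formula of \cite{JWXZ}.

\begin{theorem}\label{thm-rigidity}
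Let $x:\Sigma\to\rr^{n+1}_+$ be a compact anisotropic capillary CAMC immersion. Then $x$ is weakly stable if and only if it is a truncated Wulff shape.
\end{theorem}

\begin{proof}
Suppose that $x$ is weakly stable, and let $x_t=x+tY$. By Proposition \ref{prop-key}, the function
\[
\rho(t)=\big(V(x)/V(x_t)\big)^{\frac1{n+1}}
\]
is smooth near $t=0$ and equals $1+O(t^3)$. The variation $\rho(t)x_t$ is admissible, and it is volume-preserving by \eqref{stokes}. Its energy is $\rho(t)^n\mathcal{A}_G(x_t)$ up to an additive constant, so \eqref{exp-A} gives
\[
0\le\mathcal{E}_F''(0)=-\int_\Sigma G(\nu)\,Q\,dA.
\]
Since $G>0$, we get $Q\equiv0$. Thus $dY=0$ and $Y$ is constant, that is,
\[
x=p+r\nu_F\qquad\text{with}\quad r=1/\lambda,\quad p=-(a+Y)/\lambda.
\]
So $x$ immerses $\Sigma$ in the closed $n$-disk $(p+r\mathcal{W}_F)\cap\rr^{n+1}_+$, taking interior to interior and boundary to boundary. As $\Sigma$ is compact and connected, $x$ is a covering of this disk and hence a diffeomorphism onto it.

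Conversely, let $x=p+r\nu_F$ be a truncated Wulff shape. Replacing $(F,\nu,\omega_0)$ by $(F(-\,\cdot),-\nu,-\omega_0)$ leaves $\mathcal{E}_F$ unchanged and reverses the signs of $\mathcal{V}$ and $\nu_F$, so we may assume $r>0$. By \eqref{angle} we have $p+ra\in P$. After a translation along $P$ and a dilation, we may therefore assume $x=\nu_F-a$. Then $x(\Sigma)$ and $P$ enclose the convex body $L=(K-a)\cap\rr^{n+1}_+$, whose support function satisfies
\[
h_L\le G,\qquad h_L(\bar N)=0.
\]
Since $\ip{x}{\nu}=G(\nu)$, we also have $\mathcal{A}_G(x)=(n+1)V(x)=(n+1)|L|$.

Now let $x_t$ be any volume-preserving admissible variation. For small $|t|$ it is an embedding transversal to $P$. Together with $P$ it encloses a bounded Lipschitz domain $\Omega_t$, with outward normal $\nu_t$ on $x_t(\Sigma)$ and $\bar N$ on the rest of the boundary. The divergence theorem and \eqref{stokes} give $|\Omega_t|=V(x_t)=|L|$. By Proposition \ref{prop-wulff},
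\[
\mathcal{A}_G(x_t)\ge\int_{\p\Omega_t}h_L(\nu_{\Omega_t})\,dA\ge(n+1)|L|=\mathcal{A}_G(x).
\]
By \eqref{stokes}, $\mathcal{E}_F$ has a local minimum at $t=0$, and so $\mathcal{E}_F''(0)\ge0$.
\end{proof}

\begin{remark}\label{rem-conn}
Nothing is lost by assuming $\Sigma$ connected, because a disconnected $\Sigma$ is never weakly stable. Indeed, once $a$ is fixed, the proofs of Propositions \ref{prop-stokes} and \ref{prop-key} apply to each component. Take two components, and let $A_i>0$ and $V_i\ne0$, $i=1,2$, be their values of $\mathcal{A}_G$ and $V$. Dilate them by $(1+t/V_1)^{1/(n+1)}$ and $(1-t/V_2)^{1/(n+1)}$, and keep the other components fixed. This variation is volume-preserving, and its energy
\[
A_1(1+t/V_1)^{\frac n{n+1}}+A_2(1-t/V_2)^{\frac n{n+1}}+\mathrm{const}
\]
has negative second derivative at $t=0$.
\end{remark}

\end{document}
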